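\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\greg}{\mathrm{Greg}}
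\newcommand{\PL}{\mathrm{PreLie}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\CycLie}{\mathrm{CycLie}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tl}{\triangleleft}
\newcommand{\bU}{\overline{U}}

\begin{document}

\title{Pre-Lie products sharing a Lie bracket,\\ by extension of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Laubie's theorem that the operad of several pre-Lie products with a common Lie bracket has a basis of rooted Greg trees and is Koszul, for an arbitrary coalgebra of labels. Both statements follow from one isomorphism of modules over an enveloping algebra, which comes from the universal property of free algebras. We also recover the freeness properties of this operad. No Gr\"obner basis is used.
\end{abstract}

\section*{Introduction}

Each flat torsion-free connection on a manifold refines the Lie bracket of vector fields to a pre-Lie product \cite{Burde}. Several such connections therefore give several pre-Lie products with one commutator. The operad governing $n$ products of this kind is the coproduct $\bigvee_\Lie^n\PL$ of $n$ copies of $\PL$ over $\Lie$. For $n=1$, Chapoton and Livernet \cite{CL} proved that it has a basis of rooted trees and is Koszul.

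Laubie \cite{Laubie} extended these results to all $n$, using rooted Greg trees, in which unnumbered black vertices with at least two children are also allowed. He labels the black vertices by a finite-dimensional cocommutative coalgebra $C$, and obtains $\bigvee_\Lie^{n+1}\PL$ for a particular $C$. His proof first checks the pre-Lie identity and the operad axioms on trees. It then computes the Koszul dual of a candidate presentation, builds an algebra of decorated words to bound that dual from below, deduces Gr\"obner bases, and compares generating series. The freeness properties come from those bases through the criteria of \cite{Free,DU}.

\paragraph{}
All these steps can be avoided. The operations of the candidate presentation $\G^C$ are the components of a single pre-Lie product over the commutative algebra $A=\kk\oplus C^*$. Let $L$ be the free $\G^C$-algebra on $X$, let $U$ be its Lie enveloping algebra, and let $\bU$ be the augmentation ideal. A semidirect product construction shows that
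\begin{equation}\tag{$\ast$}\label{eq:intro}
A^*\otimes L\;\cong\;(X\otimes U)\oplus(C\otimes\bU)
\end{equation}
as right $U$-modules. On underlying vector spaces, this is the recursive definition of rooted Greg trees. On Lie algebra homology, it gives Koszulness.

The closest earlier argument is that of Chapoton and Livernet. The case $C=0$ of \eqref{eq:intro} is \cite[Theorem 3.3]{CL}, and they also deduce Koszulness from it. We also use the description of $U$ by Oudom and Guin \cite{OG}, and their way of evaluating trees by braces. What we add is the extension of scalars and the isomorphism \eqref{eq:intro} for general $C$. No result of \cite{Laubie} is used in the proofs.

\paragraph{Organization of the paper}
Section \ref{sec:recall} collects the classical facts that we need, and Section \ref{sec:key} proves \eqref{eq:intro}. In Sections \ref{sec:trees} and \ref{sec:koszul} we deduce the main theorem. One rule in the definition of the product of trees in \cite{Laubie} needs a correction, explained in Remark \ref{rem:rule}. The presentation of the operad is unchanged.
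\begin{Theorem*}[\ref{thm:trees}, \ref{cor:coproduct} and \ref{thm:koszul}]
Rooted Greg trees over $C$ form an operad $\greg^C$, which is isomorphic to $\G^C$ and is binary, quadratic and Koszul. The operad $\bigvee_\Lie^{n+1}\PL$ is of this form, and is a filtered deformation of the operad obtained from the zero coproduct.
\end{Theorem*}
The last two sections are not needed for this theorem. They derive further results of \cite{Laubie} by the same method. In Section \ref{sec:free}, for a subcoalgebra $C'$ of $C$, we obtain:
\begin{Theorem*}[\ref{cor:left} and \ref{thm:right}]
Subalgebras of free $\greg^C$-algebras are free, and $\greg^C$ is free over $\greg^{C'}$ both on the left and on the right.
\end{Theorem*}
In Section \ref{sec:gen} we find the species of generators. Here $\F$ is the free operad functor and $\bar\F^{(n)}$ is the $n$-th iterate of its augmentation ideal.
\begin{Theorem*}[\ref{thm:gen}]
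The left $\bigvee_\Lie^n\PL$-module $\bigvee_\Lie^{n+1}\PL$ is free on $\F(\bar\F^{(n)}(\CycLie))$.
\end{Theorem*}

\tableofcontents

\section{Recollections on Lie and pre-Lie algebras}\label{sec:recall}

We work over a field $\kk$ of characteristic $0$, and follow \cite{LV} for operads. Species are linear and are identified with their Schur functors; $\I$ is the singleton species. Modules over Lie algebras are right modules.

Let $L$ be a Lie algebra, $U$ its enveloping algebra and $\bU$ the augmentation ideal. We use two standard facts \cite[Chapter 7]{Weibel}.
\begin{itemize}
\item Restriction to $L$ identifies the $U$-linear maps $\bU\to M$ with the \emph{cocycles}, that is, the linear maps $z:L\to M$ such that $z([a,b])=z(a)b-z(b)a$.
\item The Chevalley--Eilenberg complex $M\otimes\Lambda^\bullet L$ computes $H_\bullet(L,M)=\mathrm{Tor}^U_\bullet(M,\kk)$. In particular, $U\otimes\Lambda^\bullet L$ is a resolution of $\kk$.
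\end{itemize}

A product $a\cdot b$ on $P$ is \emph{pre-Lie} if $(a\cdot b)\cdot b'-a\cdot(b\cdot b')$ is symmetric in $b,b'$. Its commutator is then a Lie bracket, and right multiplication makes $P$ a module over this Lie algebra.

\begin{Proposition}[{\cite[Theorem 2.12]{OG}}]\label{prop:OG}
Let $P$ be a pre-Lie algebra over a commutative ring. The rules $\langle\,\rangle=1$ and
\begin{equation}\label{eq:OG}
\langle a_1,\dots,a_m\rangle\, b=\langle a_1,\dots,a_m,b\rangle+\sum_{i=1}^m\langle a_1,\dots,a_i\cdot b,\dots,a_m\rangle
\end{equation}
define symmetric multilinear maps $P^m\to U(P)$. Together they give a linear isomorphism $\Sym(P)\to U(P)$.
\end{Proposition}

The \emph{symmetric brace} $Br(a;a_1,\dots,a_m)$ is the result of the action of $\langle a_1,\dots,a_m\rangle$ on $a\in P$. The identity map of $P$ is a cocycle, so it extends to a module map $\bU(P)\to P$. We call it the \emph{projection} of $P$. It kills $\langle a,b\rangle=ab-a\cdot b$. By \eqref{eq:OG} and induction, its kernel is the image of $\Sym^{\geq2}(P)$.

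\section{Extension of scalars and free algebras}\label{sec:key}

Fix a finite-dimensional coassociative cocommutative coalgebra $C$, with no counit required. We write its coproduct as $\Delta c=c_{(1)}\otimes c_{(2)}$. The following is the presentation of \cite[Section 5]{Laubie}.

\begin{Definition}
The operad $\G^C$ is generated by a binary operation $\tl$ and by symmetric binary operations $g^c$ depending linearly on $c\in C$. The relations say that $\tl$ is pre-Lie and that
\begin{equation}\label{eq:rel}
g^c(a,b)\tl b'-g^c(a\tl b',b)-g^c(a,b\tl b')+g^{c_{(1)}}\big(g^{c_{(2)}}(a,b),b'\big)
\end{equation}
is symmetric in $b,b'$.
\end{Definition}

Let $A=\kk\oplus C^*$ be the commutative algebra obtained by adding a unit to $C^*$, and put $M_A=A\otimes M$ for any vector space $M$. Choose dual bases $(c_i)$ of $C$ and $(\xi_i)$ of $C^*$. Every $A$-bilinear product on $L_A$ can be written uniquely as
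\[
a*b=a\tl b+\sum_i\xi_i\otimes g^{c_i}(a,b)\qquad(a,b\in L).
\]

\begin{Proposition}\label{prop:scalars}
The operations $\tl$ and $g^c$ make $L$ a $\G^C$-algebra if and only if $*$ is pre-Lie and $L$ is closed under its commutator. A linear map is a morphism of $\G^C$-algebras if and only if its $A$-linear extension preserves $*$.
\end{Proposition}

\begin{proof}
The subspace $L$ is closed under the commutator exactly when all the $g^c$ are symmetric. Assume this, and expand $(a*b)*b'-a*(b*b')$ for $a,b,b'\in L$. Its component along $\kk$ is the associator of $\tl$. Its contraction with $c$ is the sum of \eqref{eq:rel} and
\[
g^c(a\tl b,b')+g^c(a\tl b',b)-a\tl g^c(b,b')-g^{c_{(1)}}\big(a,g^{c_{(2)}}(b,b')\big),
\]
and this last expression is symmetric in $b,b'$. The claim on morphisms is clear.
\end{proof}

\begin{Example}\label{ex:max}
Let $C_n$ have basis $c_1,\dots,c_n$ and coproduct $\Delta c_l=\sum_{\max(i,j)=l}c_i\otimes c_j$. Then $\xi_i\xi_j=\xi_{\max(i,j)}$. For $0\leq j\leq n$, there is a character of $A$ sending $\xi_i$ to $1$ if $i\leq j$ and to $0$ otherwise, and these characters identify $A$ with $\kk^{n+1}$. A pre-Lie product on $L_A=L^{n+1}$ is thus a family of $n+1$ pre-Lie products on $L$. The diagonal $L$ is closed under the commutator exactly when their commutators agree. Hence $\G^{C_n}\cong\bigvee_\Lie^{n+1}\PL$.
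\end{Example}

Let $D=A^*$, regarded as an $A$-module. We have $D=\kk e\oplus C$, where $e$ is the augmentation of $A$ and $C$ consists of the forms vanishing at $1$. For $d\in D$ and $v\in M_A$, we write $d(v)\in M$ for the contraction.

Let $L$ be a $\G^C$-algebra, and let $U$ be the enveloping algebra of the Lie algebra $L$. The product $*$ makes $L_A$ a $U$-module, and therefore
\[
D\otimes L=D\otimes_AL_A
\]
is a $U$-module too. Since $a*b-b*a=[a,b]$ lies in $L$, each map $a\mapsto d\otimes a$ is a cocycle.

\begin{Definition}
For a subspace $X$ of $L$, let
\[
\Phi:(X\otimes U)\oplus(C\otimes\bU)\longrightarrow D\otimes L
\]
be the $U$-linear map with $\Phi(x\otimes1)=e\otimes x$ and $\Phi(c\otimes a)=c\otimes a$ for $x\in X$, $c\in C$, $a\in L$. On the source, $U$ acts on the factors $U$ and $\bU$ only.
\end{Definition}

\begin{Theorem}\label{thm:key}
If $L$ is the free $\G^C$-algebra on $X$, then $\Phi$ is an isomorphism.
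\end{Theorem}

\begin{proof}
We show that composition with $\Phi$ is a bijection on $U$-linear maps into any $U$-module $M$.

A linear map $D\otimes L\to M$ has the form $d\otimes a\mapsto d(F(a))$ for a unique $A$-linear map $F:L_A\to M_A$. It is $U$-linear if and only if
\begin{equation}\label{eq:F}
F(a*b)=F(a)b\qquad(a,b\in L).
\end{equation}
Write $F|_L=f+z$ with $f:L\to M$ and $z:L\to C^*\otimes M$. A $U$-linear map from the source of $\Phi$ to $M$ is a pair formed by a linear map $X\to M$ and a cocycle $L\to C^*\otimes M$. Composition with $\Phi$ sends $F$ to $(f|_X,z)$. So we fix a cocycle $z$ and a linear map $f_0:X\to M$, and we must show that exactly one extension $f$ of $f_0$ satisfies \eqref{eq:F}.

Give $L_A\oplus M_A$ the $A$-bilinear product
\[
(a,m)*(b,m')=(a*b,\,mb).
\]
It is pre-Lie, because $(mb)b'-m(b*b')$ is symmetric in $b,b'$. Consider the subspace
\[
\widetilde L=\{(a,\,z(a)+m)\mid a\in L,\ m\in M\}.
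\]
The natural map $\widetilde L_A\to L_A\oplus M_A$ is bijective. Since $z$ is a cocycle,
\[
\big[(a,z(a)+m),(b,z(b)+m')\big]=\big([a,b],\,z([a,b])+mb-m'a\big),
\]
so $\widetilde L$ is closed under the commutator. By Proposition \ref{prop:scalars}, $\widetilde L$ is a $\G^C$-algebra and $\widetilde L\to L$ is a morphism. Its linear sections are the maps $a\mapsto(a,z(a)+f(a))$, and such a section is a morphism exactly when \eqref{eq:F} holds. As $L$ is free, there is exactly one section which is a morphism and has the prescribed values on $X$.
\end{proof}

For any pair $(L,X)$, the map $\Phi$ is the identity on $C\otimes L$. Divide both sides by this subspace, and apply Proposition \ref{prop:OG} to $(L,\tl)$. We get a linear map
\begin{equation}\label{eq:rec}
\overline\Phi:\big(X\otimes\Sym(L)\big)\oplus\big(C\otimes\Sym^{\geq2}(L)\big)\longrightarrow L,
\end{equation}
natural in $(L,X)$, which is bijective if and only if $\Phi$ is.

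\section{Operadic structure on rooted Greg trees}\label{sec:trees}

\begin{Definition}
A \emph{rooted Greg tree over $C$} is a non-planar rooted tree with white and black vertices, in which each black vertex has at least two children and carries a label in $C$. Let $\greg^C(X)$ be the span of such trees with white vertices labelled by $X$, trees being linear in all labels. The corresponding species $\greg^C$ is spanned by the trees whose white vertices are numbered.
\end{Definition}

We write $x[T_1,\dots,T_m]$ or $c[T_1,\dots,T_m]$ for the tree whose root has label $x\in X$ or $c\in C$ and carries the subtrees $T_1,\dots,T_m$.

\begin{Proposition}\label{prop:species}
The species $\G^C$ and $\greg^C$ are isomorphic.
\end{Proposition}

\begin{proof}
Both vanish in arity $0$ and satisfy
\[
\P\cong\big(\I\otimes\Sym(\P)\big)\oplus\big(C\otimes\Sym^{\geq2}(\P)\big),
\]
the first by Theorem \ref{thm:key} and \eqref{eq:rec}, the second by removing the root. In each arity the right-hand side involves only smaller arities of $\P$, so the equation determines $\P$.
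\end{proof}

It remains to express the operad structure in terms of trees.

\begin{Definition}\label{def:fall}
The \emph{deformed fall product} $\star$ on $\greg^C(X)$ is defined recursively by
\begin{align*}
x[S_1,\dots,S_m]\star T&=x[S_1,\dots,S_m,T]+\sum_ix[\dots,S_i\star T,\dots],\\
c[S_1,\dots,S_m]\star T&=c[S_1,\dots,S_m,T]+\sum_ic[\dots,S_i\star T,\dots]+\sum_ic_{(1)}\big[\dots,c_{(2)}[S_i,T],\dots\big].
\end{align*}
Thus $T$ is grafted either on a vertex, or on a new black vertex inserted between a black vertex and one of its children.
\end{Definition}

\begin{Lemma}\label{lem:corollas}
The operations $g^c$ extend to symmetric operations $g^c(a_1,\dots,a_m)$ of $\G^C$, for $m\geq2$, such that
\begin{multline*}
g^c(a_1,\dots,a_m)\tl b=g^c(a_1,\dots,a_m,b)+\sum_ig^c(\dots,a_i\tl b,\dots)\\
+\sum_ig^{c_{(1)}}\big(\dots,g^{c_{(2)}}(a_i,b),\dots\big).
\end{multline*}
\end{Lemma}

\begin{proof}
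Let $L$ be a $\G^C$-algebra and $p:\bU\to L$ the projection of $(L,\tl)$. Extend $p$ and $\tl$ $A$-linearly. Take the symbols $\langle a_1,\dots,a_m\rangle\in U_A$ of the \emph{other} product, namely of $(L_A,*)$, and put
\[
G(a_1,\dots,a_m)=-p\langle a_1,\dots,a_m\rangle\qquad(m\geq2).
\]
These maps are natural in $L$, symmetric and $A$-multilinear, and $G(a,b)=a*b-a\tl b$. Applying $-p$ to \eqref{eq:OG} gives
\[
G(a_1,\dots,a_m)\tl b=G(a_1,\dots,a_m,b)+\sum_iG(\dots,a_i\tl b,\dots)+\sum_iG(\dots,G(a_i,b),\dots).
\]
By induction on $m$, the values of $G$ lie in $C^*\otimes L$. Define $g^c(a_1,\dots,a_m)=c(G(a_1,\dots,a_m))$ for $a_i\in L$, and contract the last identity with $c$.
\end{proof}

\begin{Theorem}\label{thm:trees}
The product $\star$ is pre-Lie. For trees $T$ and $S$, let $T\circ_iS$ be obtained from $T$ by replacing its subtree $i[T_1,\dots,T_m]$ with the brace $Br(S;T_1,\dots,T_m)$ of $\star$. These partial compositions make $\greg^C$ an operad isomorphic to $\G^C$. In particular, $\greg^C$ is binary and quadratic.
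\end{Theorem}

\begin{proof}
Define $\ev:\greg^C(X)\to\G^C(X)$ recursively, using the braces of $\tl$:
\begin{align*}
\ev\big(x[T_1,\dots,T_m]\big)&=Br(x;\ev T_1,\dots,\ev T_m),\\
\ev\big(c[T_1,\dots,T_m]\big)&=g^c(\ev T_1,\dots,\ev T_m).
\end{align*}
The two rules of Definition \ref{def:fall} match \eqref{eq:OG} and Lemma \ref{lem:corollas}. Hence $\ev(S\star T)=\ev S\tl\ev T$, by induction on $S$. Also $\ev(c[S,T])=g^c(\ev S,\ev T)$. The image of $\ev$ is therefore a subalgebra containing $X$, so $\ev$ is a surjective morphism of species. By Proposition \ref{prop:species}, its source and target have the same finite dimension in each arity. Thus $\ev$ is bijective.

It follows that $\star$ is pre-Lie and that $\ev$ preserves braces. Substituting $\ev S$ for the variable $i$ in $\ev T$ replaces the factor $Br(i;\dots)$ with $Br(\ev S;\dots)$. So $\ev$ carries the stated compositions to those of $\G^C$, and the operad axioms follow.
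\end{proof}

\begin{Corollary}\label{cor:coproduct}
We have $\bigvee_\Lie^{n+1}\PL\cong\greg^{C_n}$. For every $C$, the number of black vertices defines a decreasing filtration of the operad $\greg^C$. The associated graded operad is the one given by the same space of labels with zero coproduct.
\end{Corollary}

\begin{proof}
The first claim is Example \ref{ex:max}. In $S\star T$, the terms involving $\Delta$ have one extra black vertex, and the other terms have none. Braces are computed from $\star$, so the second claim follows.
\end{proof}

When $\Delta=0$, the product $\star$ is the usual grafting product. Then $Br(S;T_1,\dots,T_m)$ is the sum of all ways to graft the $T_i$ on vertices of $S$ \cite[Section 3]{OG}. For $\dim C=1$ this gives the operad called $\greg$ in \cite{Laubie}.

\begin{Remark}\label{rem:rule}
In Section 4 of the arXiv version of \cite{Laubie}, the new black vertex may take any nonempty proper subset of the children of the old one, while we allow a single child. The rules agree on black vertices with two children, the case from which \eqref{eq:rel} is computed there. For more children a restriction is necessary. With the unrestricted rule, $(c[1,2]\star3)\star4$ contains $c_{(1)}[3,c_{(2)}[1,2,4]]$ but not $c_{(1)}[4,c_{(2)}[1,2,3]]$, and $c[1,2]\star(3\star4)$ contains neither. The pre-Lie identity would then fail whenever $\Delta\neq0$.
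\end{Remark}

\section{Koszulness}\label{sec:koszul}

We use the following standard form of the definition, which does not require knowing the Koszul dual.

\begin{Lemma}\label{lem:linear}
Let $\P$ be a binary quadratic operad. Suppose that the trivial right $\P$-module $\I$ has a resolution by free right modules $\K_m\circ\P$, $m\geq0$, with $\K_m$ concentrated in arity $m+1$. Then $\P$ is Koszul.
\end{Lemma}

\begin{proof}
The bar construction gives another free resolution $\mathrm{B}\P\circ\P$ of $\I$ \cite[Section 6.5]{LV}. Free right modules are projective in characteristic $0$, so the two resolutions are homotopy equivalent. Applying $-\circ_\P\I$, we find that $H_m(\mathrm{B}\P)$ is concentrated in arity $m+1$. In other words, the bar homology lies in syzygy degree $0$, which is Koszulness \cite[Section 7.4]{LV}.
\end{proof}

\begin{Theorem}\label{thm:koszul}
The operad $\greg^C$ is Koszul. In particular, $\bigvee_\Lie^{n+1}\PL$ is Koszul.
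\end{Theorem}

\begin{proof}
Let $L$ be a $\G^C$-algebra. For $m\geq0$, consider the injection
\[
\iota:\Lambda^{m+1}L\to L\otimes\Lambda^mL\subset\bU\otimes\Lambda^mL,\qquad
a_0\wedge\dots\wedge a_m\mapsto\sum_i(-1)^ia_i\otimes a_0\wedge\dots\widehat{a_i}\dots\wedge a_m.
\]
The splitting $U=\kk\oplus\bU$ displays the acyclic complex $(U\otimes\Lambda^\bullet L)/\kk$ as the mapping cone of $\iota$. Hence the image of $\iota$ is a subcomplex of $\bU\otimes\Lambda^\bullet L$, and the quotient complex $E$ is acyclic.

The $U$-linear map $C\otimes\bU\to D\otimes L$ is the identity on $C\otimes L$. So $C\otimes\iota(\Lambda^{\bullet+1}L)$ is also a subcomplex of the Chevalley--Eilenberg complex of $D\otimes L$. Put
\[
\K_m(L)=\big(D\otimes L\otimes\Lambda^mL\big)\big/\big(C\otimes\iota(\Lambda^{m+1}L)\big).
\]
As a functor of the vector space $L$, this is a Schur functor of arity $m+1$. The differential is natural in the algebra $L$, so $\K_\bullet\circ\G^C$ is a complex of free right $\G^C$-modules. When $L$ is free on $X$, Theorem \ref{thm:key} gives an isomorphism of complexes
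\[
\K_\bullet(L)\cong\big(X\otimes U\otimes\Lambda^\bullet L\big)\oplus(C\otimes E).
\]
Its homology is $X$, in degree $0$. Thus $\K_\bullet\circ\G^C$ resolves $\I$, and Lemma \ref{lem:linear} applies.
\end{proof}

\begin{Remark}
If $\dim C=n$, then $\K_{m-1}$ has dimension $(n+1)m-n$. This recovers the dimension of the Koszul dual in arity $m$ found in \cite{Laubie}.
\end{Remark}

\section{Freeness of subalgebras and of modules}\label{sec:free}

In this section, graded algebras live in positive degrees and graded modules in nonnegative degrees. We recall the standard facts on a graded Lie algebra $L$.
\begin{itemize}
\item A graded module $M$ is free if and only if $H_1(L,M)=0$.
\item The Lie algebra $L$ is free if and only if $H_2(L,\kk)\cong H_1(L,\bU)$ vanishes. In that case $U$ is a tensor algebra, graded submodules of free modules are free, and Lie subalgebras of $L$ are free \cite{Shirshov,Witt}.
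\item For a graded Lie subalgebra $L'$ with enveloping algebra $U'$, the Poincar\'e--Birkhoff--Witt theorem gives $U=U'\oplus Q$, where $Q\subset\bU$ is a free graded right $U'$-module.
\end{itemize}
For $C=0$, the next proposition is due to Foissy \cite{Foissy} and Chapoton \cite{ChapFree}.

\begin{Proposition}\label{prop:lie}
The free $\G^C$-algebra $L$ on $X$ is a free Lie algebra.
\end{Proposition}

\begin{proof}
Put $X$ in degree $1$. Tensoring the projection $\bU_A\to L_A$ of $(L_A,*)$ with $D$ over $A$ gives a surjection $D\otimes\bU\to D\otimes L$. Let $J$ be its kernel. The isomorphism $\Phi$ factors through this surjection, by $x\otimes u\mapsto e\otimes xu$ and the inclusion of $C\otimes\bU$. Hence $D\otimes\bU\cong J\oplus(X\otimes U)\oplus(C\otimes\bU)$. Dividing by $C\otimes\bU$, we get
\[
\bU\cong J\oplus(X\otimes U).
\]

By Proposition \ref{prop:OG}, the module $J$ has a filtration with quotients $D\otimes_A\Sym^j_A(L_A)$ for $j\geq2$. Each of these is a direct summand of $D\otimes_AL_A\otimes_A\dots\otimes_AL_A$, with $j$ factors $L_A$. Filter this tensor product by the total degree of its last $j-1$ factors. The quotients are sums of copies of $D\otimes L$, shifted up in degree by at least $1$. All these filtrations are finite in each degree.

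Now suppose that $H_1(L,\bU)$ vanishes in degrees less than $r$. Then so does $H_1(L,D\otimes L)$, which is $C\otimes H_1(L,\bU)$ by Theorem \ref{thm:key}. The filtrations show that $H_1(L,J)\cong H_1(L,\bU)$ vanishes in degree $r$ too. By induction, $H_1(L,\bU)=0$.
\end{proof}

Theorem \ref{thm:key} has the following converse.

\begin{Lemma}\label{lem:converse}
Let $L$ be a graded $\G^C$-algebra and $Y$ a graded subspace. If the map $\Phi$ of the pair $(L,Y)$ is bijective, then $L$ is free on $Y$.
\end{Lemma}

\begin{proof}
The maps \eqref{eq:rec} of both $\G^C(Y)$ and $L$ are bijective. Their sources in degree $r$ involve only $Y$ and the components of the algebra of degree less than $r$. By naturality and induction on $r$, the morphism $\G^C(Y)\to L$ is bijective.
\end{proof}

Let $C'$ be a subcoalgebra of $C$, so that every $\G^C$-algebra is a $\G^{C'}$-algebra. As in \cite{DU}, we obtain free subalgebras from free modules over an enveloping algebra.

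\begin{Theorem}\label{thm:sub}
Every $\G^{C'}$-subalgebra $L'$ of a free $\G^C$-algebra $L$ is a free $\G^{C'}$-algebra. If $L'$ is graded, it has homogeneous free generators.
\end{Theorem}

\begin{proof}
First let $L'$ be graded. Let $U'$ be its enveloping algebra and $D'=\kk e\oplus C'$. By Proposition \ref{prop:lie}, $L'$ is a free Lie algebra. Since $C'$ is a subcoalgebra, $D'\otimes L'$ is a $U'$-submodule of $D\otimes L$. The map $C'\otimes\bU'\to D'\otimes L'$ is a restriction of the isomorphism of Theorem \ref{thm:key}, so it is injective. Its cokernel $N$ embeds in
\[
(D\otimes L)/\Phi(C'\otimes\bU')\cong(X\otimes U)\oplus\big((C/C')\otimes\bU'\big)\oplus(C\otimes Q).
\]
All three summands are free $U'$-modules, so $N$ is free. As $C'\otimes L'$ maps to zero in $N$, a homogeneous basis of $N$ lifts to a basis of $e\otimes Y$ for some graded subspace $Y\subset L'$. The map $\Phi$ of the $\G^{C'}$-algebra $L'$ and the subspace $Y$ is then bijective. By Lemma \ref{lem:converse}, $L'$ is free on $Y$.

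In general, the top-degree components of the elements of $L'$ span a graded subalgebra. Choose homogeneous free generators of it, and lift them to $L'$. The lifts define a filtered morphism from a free algebra to $L'$. It is bijective on associated graded algebras, hence bijective.
\end{proof}

\begin{Corollary}\label{cor:left}
The operad $\greg^C$ has the Nielsen--Schreier property. It is free as a left module over $\greg^{C'}$ and over $\Lie$.
\end{Corollary}

\begin{proof}
The first claim is the case $C'=C$ of Theorem \ref{thm:sub}. For the second, let $\P$ be $\G^{C'}$ or $\Lie$. Each $\G^C(X)$ is a graded free $\P$-algebra, so it is freely generated by any graded complement of its decomposable elements. Choose a subspecies $\N\subset\G^C$ complementary to the image of the left action of $\P(2)$. Then $\P(\N(X))\to\G^C(X)$ is bijective for all $X$, that is, $\P\circ\N\cong\G^C$.
\end{proof}

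Right freeness can be read on the trees. We keep only graftings at the root as leading terms, in the manner of Dotsenko and Foissy \cite{DF}.

\begin{Theorem}\label{thm:right}
The operad $\greg^C$ is free as a right $\greg^{C'}$-module.
\end{Theorem}

\begin{proof}
Take the black labels in a basis of $C$ extending a basis of $C'$. Call a tree \emph{pure} if all its black labels lie in $C'$, and call a vertex pure if the subtree rooted at it is pure. Call a tree \emph{reduced} if the following conditions hold:
\begin{itemize}
\item every pure vertex is a leaf;
\item no white vertex has a pure child;
\item every black vertex labelled in $C'$ has at most one pure child.
\end{itemize}
Let $\R$ be the species of reduced trees. We show that the composition $\R\circ\greg^{C'}\to\greg^C$ is bijective.

A basis element of the source is a reduced tree $R$ together with a pure tree $S_i$ for each white vertex $i$. Replace each $i$ by $S_i$, attach the children of $i$ to the root of $S_i$, and call the result $T$. This construction is a bijection onto the basis of $\greg^C$. Its inverse contracts a pure $T$ to one white vertex, and otherwise treats each impure vertex $v$ of $T$ as follows. If $v$ is white, or is labelled in $C'$ and has at least two pure children, contract $v$ together with the subtrees at its pure children to one white vertex. In the remaining cases, contract each of those subtrees to a leaf.

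Modulo trees with more black vertices, the composite of $R$ with the $S_i$ is the sum of all ways to attach the children of each $i$ to vertices of $S_i$, by Corollary \ref{cor:coproduct}. Among these terms, $T$ is the only one minimizing the sum of the distances from the vertices to the root. The composition map is therefore unitriangular.
\end{proof}

Since $C_{n-1}$ is a subcoalgebra of $C_n$, these results apply to $\bigvee_\Lie^n\PL\to\bigvee_\Lie^{n+1}\PL$.

\section{Computation of the species of generators}\label{sec:gen}

Let $\Z=\CycLie$. For $m\geq2$, inducing $\Lie(m-1)$ to $\mathfrak S_m$ gives $\Lie(m)\oplus\Z(m)$ \cite{Whitehouse}. In the ring of virtual species, this reads
\begin{equation}\label{eq:cyc}
\Z=\I-(1-\I)\,\Lie.
\end{equation}
For a species $\Y$ concentrated in arities at least $2$, the species $\F(\Y)$ is the unique solution of $\N=\I+\Y\circ\N$ vanishing in arity $0$. We put $\bar\F(\Y)=\F(\Y)-\I$. Write $\P_n=\bigvee_\Lie^n\PL$ and $\P_0=\Lie$. The case $n=0$ of the next theorem was conjectured by Chapoton \cite{ChapFine}, and is the subject of Dotsenko's paper \cite{DotFine}.

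\begin{Theorem}\label{thm:gen}
For $n\geq0$, we have $\P_n\cong\Lie\circ\F(\CycLie^{\oplus n})$ as left $\Lie$-modules, and
\[
\P_{n+1}\cong\P_n\circ\F\big(\bar\F^{(n)}(\CycLie)\big)
\]
as left $\P_n$-modules.
\end{Theorem}

\begin{proof}
By Corollary \ref{cor:left}, there are species with $\P_n\cong\Lie\circ\W_n$ and $\P_{n+1}\cong\P_n\circ\N_n$ as left modules. We only have to identify them.

For $n\geq1$, the enveloping algebra of $\P_n$ is the tensor algebra on $\W_n$, whose species is $1/(1-\W_n)$. Theorem \ref{thm:key} for $C_{n-1}$ then gives $n(1-\W_n)\P_n=\I+(n-1)\W_n$. Composing \eqref{eq:cyc} with $\W_n$, we obtain
\begin{equation}\label{eq:W}
\W_n=\I+n\,\Z\circ\W_n,
\end{equation}
which also holds for $\W_0=\I$. This proves the first claim.

Since $\Lie$ is invertible for composition, $\W_{n+1}=\W_n\circ\N_n$. Put $\Y_n=\Z\circ\W_n$, so that $\Y_n\circ\N_n=\Y_{n+1}$. Compose \eqref{eq:W} with $\N_n$, and compare with \eqref{eq:W} for $n+1$:
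\[
\N_n+n\,\Y_{n+1}=\W_{n+1}=\I+(n+1)\,\Y_{n+1}.
\]
Thus $\N_n=\I+\Y_{n+1}=\I+\Y_n\circ\N_n$. Hence $\N_n=\F(\Y_n)$ and $\Y_{n+1}=\bar\F(\Y_n)$, with $\Y_0=\Z$.
\end{proof}

\begin{Remark}
This is the statement announced in the introduction of \cite{Laubie}. Section 7 of that paper also proposes specific generating subspaces, about which we make no claim. In particular, $\CycLie$ cannot be taken to be the span of all $g^c(\ell,\ell')$ with $\ell,\ell'$ Lie monomials and $c\neq0$ fixed. The tree basis shows that this span has dimension $3$ in arity $3$, whereas $\CycLie(3)$ has dimension $1$.
\end{Remark}

\end{document}
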